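\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Finiteness for Balanced Configurations]{Finiteness for Planar Balanced Configurations of the $n$-Body Problem and the $n$-Vortex Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar configuration of the Newtonian $n$-body problem is called \emph{$S$-balanced} if its accelerations are proportional to the images of its positions under a positive definite matrix $S$. For non-scalar $S$ these configurations generate relative equilibria with two frequencies in $\R^4$. We prove that, for every $n$ and every non-scalar $S$, a generic choice of masses admits finitely many of them, and we exhibit explicit masses with this property. For $n\leq 5$ we obtain finiteness for all positive masses, apart from finitely many ratios of the eigenvalues of $S$. The proofs bound the dimension of an algebraic variety by means of a short list of leading terms. In the $n$-vortex problem, the result for all positive weights holds for every $n$.
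\end{abstract}
\maketitle

\section{Introduction}

The finiteness problem of Chazy, Wintner and Smale \cite{SM} asks whether $n$ positive masses have finitely many relative equilibria in the plane. The same question can be asked in $\R^4$, where a rigid motion may have two different frequencies. Albouy and Chenciner \cite{AC} showed that the configuration of such a motion need not be central. It belongs to the larger class of \emph{balanced configurations}. Is the number of planar balanced configurations finite, once the masses and the ratio of the frequencies are given?

For central configurations, Hampton and Moeckel settled the case of four bodies \cite{HM1}. Albouy and Kaloshin treated five bodies in the plane, outside a set of masses of codimension two \cite{AK}. Jensen and Leykin gave a computer-assisted tropical proof for five generic masses \cite{JL}. Recent preprints of Tomar \cite{TO}, Chen and Tong \cite{CT}, and Liu and Liu \cite{LL} cover all five positive masses. Moeckel proved generic finiteness for Dziobek configurations \cite{RM1}, and Dias and Pan proved it for a symmetric class with six bodies \cite{DP}.

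Less is known about balanced configurations. Moeckel described them as the critical points of a function that depends on a symmetric matrix $S$ \cite{RM2}. Asselle and Portaluri used Morse theory to bound their number from below, assuming nondegeneracy \cite{AP}. Wang and Zhao proved finiteness for four bodies in the plane when $S$ is close to a scalar matrix \cite{WZ}. This is the closest earlier work. We know of no general finiteness theorem for non-scalar $S$ and five or more bodies in the plane.

We may take $S=\operatorname{diag}(1,s)$ with $s>0$, and we count configurations modulo translations and dilations. Our main results are:

\begin{theorem}\label{main}
Let $n\geq 2$ and $s\neq 1$. There is a proper algebraic subset $B$ of $\R^n$ such that positive masses $(m_1,\dots,m_n)\notin B$ have finitely many planar $S$-balanced configurations. Their number is at most $2^{n(n+3)}$.
\end{theorem}

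\begin{theorem}\label{five}
Let $2\leq n\leq 5$, and let $m_1,\dots,m_n$ be any positive masses. For all but finitely many values of $s$, the number of planar $S$-balanced configurations is finite.
\end{theorem}

For given positive masses, Theorem \ref{five} replaces the matrices near a scalar one by all but finitely many, and it allows a fifth body. Our arguments need $s\neq 1$, so they say nothing about Smale's problem itself.

Our approach has some resemblance to the method of Dias and Pan \cite{DP}. They bound the dimension of a variety with a few leading terms of its ideal, without computing a complete Groebner basis, and they conclude by the dimension of fibers theorem. We work with leading terms taken with respect to a non-archimedean absolute value. The few leading terms that we need come from virial identities for clusters of bodies, so they can be written by hand for every $n$. Two ideas are borrowed. Giving the masses widely different valuations is the device of \cite{JL}. The complex coordinates, and the estimates of products of distances at infinity, come from \cite{AK}.

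In Sections \ref{bal} and \ref{var} we place the balanced configurations in an affine algebraic variety. Section \ref{tools} collects the algebraic tools and the two cluster lemmas. In Section \ref{fin} we prove Theorem \ref{main} by showing that the lightest body involved in the leading terms cannot be in equilibrium. The same proof gives a dense set of explicit rational masses. Section \ref{secfive} contains the proof of Theorem \ref{five}. In Section \ref{vortex} we obtain finiteness for any number of vortices with arbitrary positive strengths, outside an explicit finite set of values of $s$. No step uses a computer.

\section{Balanced Configurations}\label{bal}

Let $x_1,\dots,x_n\in\R^2$ be distinct points with masses $m_i>0$, center of mass $c$ and mutual distances $r_{ij}$. Let $S$ be a positive definite symmetric matrix. The configuration is \emph{$S$-balanced} if there is $\lambda\in\R$ such that
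\begin{equation}\label{eqbal}
\sum_{j\neq i}m_j\frac{x_i-x_j}{r_{ij}^3}=\lambda S(x_i-c),\qquad i=1,\dots,n.
\end{equation}
Rotating the plane and rescaling $S$, we assume $S=\operatorname{diag}(1,s)$. The value $s=1$ gives the central configurations.

Taking the inner product of \eqref{eqbal} with $m_i(x_i-c)$ and adding, we see that $\lambda>0$. Hence each class modulo translations and dilations has exactly one representative with $c=0$ and $\lambda=1$. We call it \emph{normalized}. If $x_i=(\xi_i,\eta_i)$ is normalized, then
$$t\longmapsto\big(\xi_i\,e^{\sqrt{-1}\,t},\ \eta_i\,e^{\sqrt{-s}\,t}\big)\in\C^2=\R^4$$
is a solution of Newton's equations with constant mutual distances.

\section{The Algebraic Variety of the Balanced Configurations}\label{var}

Put $z_i=\xi_i+\sqrt{-1}\,\eta_i$, $w_i=\xi_i-\sqrt{-1}\,\eta_i$, $z_{ij}=z_i-z_j$ and $w_{ij}=w_i-w_j$. Put also
$$u_{ij}=u_{ji}=\frac{m_im_j}{r_{ij}},\qquad \alpha=\frac{1+s}{2},\qquad\beta=\frac{1-s}{2}.$$
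Note that $\alpha^2-\beta^2=s$. Since $r_{ij}^2=z_{ij}w_{ij}$, a normalized configuration satisfies
\begin{align}
\sum_{j\neq i}\frac{u_{ij}}{z_{ij}}&=m_i(\alpha w_i+\beta z_i),\label{Z}\\
\sum_{j\neq i}\frac{u_{ij}}{w_{ij}}&=m_i(\alpha z_i+\beta w_i),\label{W}\\
u_{ij}^2z_{ij}w_{ij}&=m_i^2m_j^2.\label{U}
\end{align}
From now on $z_i,w_i,u_{ij}$ are independent unknowns. The system makes sense over any field that contains $\alpha$, $\beta$ and the nonzero masses. We denote its solution set by $X(m,s)$. It is symmetric under the exchange of $z$ and $w$.

\begin{prop}\label{bezout}
The set $X(m,s)$ is an affine algebraic variety. If it is finite over $\C$, there are at most $2^{n(n+3)}$ normalized $S$-balanced configurations.
\end{prop}
\begin{proof}
By \eqref{U} we can replace $1/z_{ij}$ by $u_{ij}^2w_{ij}/(m_im_j)^2$, and likewise $1/w_{ij}$. This gives $2n+\binom n2$ polynomial equations of degree four in as many unknowns. Distinct normalized configurations give distinct solutions, and B\'ezout's theorem gives the bound.
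\end{proof}

Adding the equations \eqref{Z}, adding the equations \eqref{W}, and using $\alpha^2\neq\beta^2$, we get
\begin{equation}\label{com}
\sum_i m_iz_i=\sum_i m_iw_i=0.
\end{equation}
Multiplying \eqref{Z} by $z_i$ and adding, we get the virial identity
\begin{equation}\label{virial}
\sum_{i<j}u_{ij}=\sum_i m_iz_i(\alpha w_i+\beta z_i).
\end{equation}

\section{Dimension and Leading Terms}\label{tools}

\subsection{Algebraic Geometry}

We use the following standard facts; see \cite{SH} and \cite[Ch.~XII]{LA}.
\begin{enumerate}
\item The image of a variety under a morphism is constructible. In particular, over an algebraically closed field, a regular function takes either finitely many values or all but finitely many.
\item (Dimension of fibers.) If a morphism of complex varieties $X\to Y$, with $Y$ irreducible, has a finite fiber over the generic point of $Y$, then it has finite fibers over a nonempty Zariski-open subset of $Y$.
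\item A non-archimedean absolute value on a field extends to its algebraic closure.
\item Each point $P$ of a smooth projective complex curve defines an absolute value $|f|=\exp(-\operatorname{ord}_Pf)$ on its function field, with residue field $\C$. For $f\neq0$, the product of $|f|$ over all the points is $1$. A nonconstant $f$ has $|f|>1$ at some point.
\end{enumerate}

\begin{lemma}\label{bounded}
Let $\K$ be an algebraically closed field with a nontrivial absolute value. If $|z_i|$ and $|w_i|$ are bounded on the $\K$-points of $X(m,s)$, then $X(m,s)$ is finite.
\end{lemma}
\begin{proof}
The complement of a finite subset of $\K$ is unbounded. By (1), each $z_i$ and each $w_i$ takes finitely many values. By \eqref{U}, so does each $u_{ij}$.
\end{proof}

\subsection{Leading Terms of Clusters}

All absolute values below are non-archimedean. The first lemma localizes the identity \eqref{virial} to the clusters of a given size.

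\begin{lemma}\label{cluster}
Suppose that $|\alpha|,|\beta|\leq1$. For a point of $X(m,s)$, let $E$ be the largest of the numbers $|u_{ij}|$, $|m_iz_i^2|$ and $|m_iw_i^2|$. Then, for every $\rho>0$,
$$\Big|\sum_{i<j,\ |z_{ij}|<\rho}u_{ij}\ -\sum_{|z_i|<\rho}m_iz_i(\alpha w_i+\beta z_i)\Big|<E.$$
The same holds with $z$ and $w$ exchanged.
\end{lemma}
\begin{proof}
The open balls of radius $\rho$ partition the field. Choose a center in each ball, taking $0$ for the ball that contains $0$. Let $\zeta_i$ be $z_i$ minus the center of its ball, so that $|\zeta_i|<\rho$. Multiplying \eqref{Z} by $\zeta_i$ and adding gives
$$\sum_{i<j}u_{ij}\frac{\zeta_i-\zeta_j}{z_{ij}}=\sum_i m_i\zeta_i(\alpha w_i+\beta z_i).$$
The fraction equals $1$ if $|z_{ij}|<\rho$, and otherwise its absolute value is less than $1$. On the right, $\zeta_i=z_i$ if $|z_i|<\rho$. Otherwise $|\zeta_i|<|z_i|$, and the corresponding term has absolute value less than $E$.
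\end{proof}

The second lemma concerns positive masses and $n\geq2$. For a partition $\mathcal P$ of $\{1,\dots,n\}$, let $\Pi_{\mathcal P}:\C^n\to\C^n$ replace each coordinate by the $m$-weighted average over its block. Define
$$\Lambda(m)=\{\text{eigenvalues of }\Pi_{\mathcal P}\Pi_{\mathcal Q}:\ \mathcal P,\mathcal Q\text{ partitions}\}.$$
The maps $\Pi_{\mathcal P}$ are orthogonal projections for the mass inner product. Hence $\Lambda(m)$ is a finite subset of $[0,1]$, and it contains $0$.

\begin{lemma}\label{average}
Let the masses be positive and let $s$ be real. Consider a solution of \eqref{Z} and \eqref{W}, with $u_{ij}=u_{ji}$, in the function field of a complex curve. Fix a point of the curve at which $R=\max_i\max(|z_i|,|w_i|)>1$. Suppose that $|u_{ij}|<R^2$ whenever $|z_{ij}|=R$ or $|w_{ij}|=R$. Then $\beta^2=\tau\alpha^2$ for some $\tau\in\Lambda(m)$.
\end{lemma}
\begin{proof}
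Since $0\in\Lambda(m)$, we may assume $\beta\neq0$. Divide all the $z_i$ and $w_i$ by one function of absolute value $R$, and let $\bar z_i,\bar w_i\in\C$ be the values of the quotients at the point. They are not all zero. Let $\mathcal P$ group the indices with equal $\bar z_i$, and let $\mathcal Q$ group those with equal $\bar w_i$.

Add the equations \eqref{Z} over a block of $\mathcal P$. The terms inside the block cancel. The other terms on the left have $|z_{ij}|=R$, so their absolute values are less than $R$. This and the symmetric argument give
$$\alpha\Pi_{\mathcal P}\bar w+\beta\bar z=0,\qquad \alpha\Pi_{\mathcal Q}\bar z+\beta\bar w=0.$$
It follows that $\alpha\neq0$, $\bar z\neq0$ and $\alpha^2\Pi_{\mathcal P}\Pi_{\mathcal Q}\bar z=\beta^2\bar z$.
\end{proof}

\section{The Finiteness Result}\label{fin}

Theorem \ref{main} will follow from an a priori bound.

\begin{prop}\label{key}
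Let $\K$ be an algebraically closed field with a non-archimedean absolute value, and put $\mu_i=-\log|m_i|$. Suppose that
\begin{gather*}
|\alpha|\leq|\beta|=|\alpha^2-\beta^2|=1,\\
\mu_1\geq0,\qquad \mu_{i+1}>3n^2\mu_i\quad(1\leq i<n).
\end{gather*}
Then every $\K$-point of $X(m,s)$ satisfies $\log E\leq n^2\mu_n$. In particular, $X(m,s)$ is finite.
\end{prop}

We prove this in three lemmas. Throughout, we assume that some point has $h=\log E>n^2\mu_n$, and we seek a contradiction.

Write $a_{ij}=\log|z_{ij}|$ and $b_{ij}=\log|w_{ij}|$. By \eqref{U} and the definition of $E$,
\begin{gather}
a_{ij}+b_{ij}\geq-2(h+\mu_i+\mu_j),\label{pairs}\\
\max(\log|z_i|,\log|w_i|)\leq\tfrac12(h+\mu_i).\label{bodies}
\end{gather}
We say that the pair $ij$ is \emph{leading} if equality holds in \eqref{pairs}, and that the body $i$ is \emph{leading} if equality holds in \eqref{bodies}. There is at least one leading pair or leading body.

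Divide all the $u_{ij}$ by one element of absolute value $E$, and let $\bar u_{ij}$ be the residues. Then $\bar u_{ij}\neq0$ exactly for the leading pairs. To each leading pair we attach the nonempty open interval
$$J_{ij}=(a_{ij},\ a_{ij}+2\mu_i+2\mu_j).$$

\begin{lemma}\label{window}
We have
\begin{equation}\label{pure}
\sum_{a_{ij}<t}\bar u_{ij}=\sum_{b_{ij}<t}\bar u_{ij}=0\qquad\text{for } t\leq\tfrac12h,
\end{equation}
and
\begin{equation}\label{cover}
\sum_{t\in J_{ij}}\bar u_{ij}=0\qquad\text{for } -\tfrac52h\leq t\leq\tfrac12h,
\end{equation}
where the sums run over the leading pairs.
\end{lemma}
\begin{proof}
If $\log|z_i|<h/2$, then \eqref{bodies} and $\mu_i\geq0$ give
$$|m_iz_i(\alpha w_i+\beta z_i)|<E.$$
Thus \eqref{pure} is Lemma \ref{cluster} with $\log\rho=t$.

Now let $-5h/2\leq t\leq h/2$, and put $t'=-2h-t\leq h/2$. For a leading pair, $b_{ij}<t'$ is equivalent to $t<a_{ij}+2\mu_i+2\mu_j$. So at least one of the inequalities $a_{ij}<t$ and $b_{ij}<t'$ holds, and both hold exactly when $t\in J_{ij}$. Adding the first sum of \eqref{pure} at $t$ and the second at $t'$, we obtain
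$$\sum\bar u_{ij}+\sum_{t\in J_{ij}}\bar u_{ij}=0.$$
The intervals $J_{ij}$ have total length less than $2n^2\mu_n<3h$. Hence some $t$ in our range belongs to none of them. This shows that $\sum\bar u_{ij}=0$, and \eqref{cover} follows.
\end{proof}

Let $k$ be the largest index that is a leading body or belongs to a leading pair. Put $\mu=\mu_k$ and $\nu=\mu_{k-1}$, with $\nu=0$ if $k=1$. A leading pair is called \emph{light} if it contains $k$, and \emph{heavy} otherwise. If $k\geq2$, then $\mu>3n^2\nu\geq12\nu$.

\begin{lemma}\label{nolight}
There is no light pair.
\end{lemma}
\begin{proof}
We may assume $k\geq2$. We first show that light pairs are far from each other. Let $jk$ and $j'k$ be two of them, with values $(a,b)$ and $(a',b')$, where $a\leq a'$. The ultrametric inequality and \eqref{pairs} give
$$a'+\max(b,b')\geq a_{jj'}+b_{jj'}\geq-2(h+\mu_j+\mu_{j'}).$$
The right side exceeds $a'+b'=-2(h+\mu+\mu_{j'})$, so the maximum is $b$. Subtracting $a+b=-2(h+\mu+\mu_j)$, we find
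\begin{equation}\label{sep}
a'-a\geq2\mu-2\nu.
\end{equation}
By symmetry, $|b'-b|\geq2\mu-2\nu$ as well.

Next we locate the light pairs. A heavy pair has $a_{ij},b_{ij}\leq(h+\nu)/2$ by \eqref{bodies}, and it has $a_{ij}+b_{ij}\geq-2h-4\nu$. Therefore
\begin{equation}\label{lower}
a_{ij},\,b_{ij}\geq-\tfrac52h-\tfrac92\nu.
\end{equation}
The light pairs also satisfy \eqref{lower}. Indeed, suppose that one of them violates the bound on $a_{ij}$. By \eqref{sep}, the least value of $a_{ij}$ among the leading pairs is then attained only once. This contradicts \eqref{pure} for $t$ slightly above that value. The same argument applies to $b_{ij}$.

Suppose now that $jk$ is light, with values $(a,b)$. Since $a+b\leq-2h-2\mu$, the bounds \eqref{lower} give
$$-\tfrac52h-\tfrac92\nu\leq a\leq\tfrac12h-2\mu+\tfrac92\nu.$$
Consequently the interval $J=(a+\frac12\mu,\ a+\frac32\mu)$ is contained both in $J_{jk}$ and in $[-\frac52h,\frac12h]$.

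The interval of any other light pair has length at most $2\mu+2\nu$. By \eqref{sep}, it either ends at or before $a+4\nu$, or starts at or after $a+2\mu-2\nu$. In both cases it misses $J$. The intervals of the heavy pairs have total length at most $2n^2\nu<\mu$, so they do not cover $J$. Thus some $t\in J$ belongs to $J_{jk}$ and to no other interval. Equation \eqref{cover} gives $\bar u_{jk}=0$, which is false.
\end{proof}

\begin{lemma}\label{nobody}
The body $k$ is not leading.
\end{lemma}
\begin{proof}
Suppose that it is. By symmetry we may assume that $|w_k|\leq|z_k|$, so that $\log|z_k|=(h+\mu)/2$. Subtract the expression of Lemma \ref{cluster} with $\rho=|z_k|$ from the one with $\rho$ very large:
$$\Big|\sum_{i<j,\ |z_{ij}|\geq|z_k|}u_{ij}\ -\sum_{|z_i|\geq|z_k|}m_iz_i(\alpha w_i+\beta z_i)\Big|<E.$$
By \eqref{bodies}, every $i<k$ has $|z_i|<|z_k|$. By Lemma \ref{nolight}, every leading pair is heavy, so none of them appears in the first sum. No body $i>k$ is leading. Hence all the terms other than that of the body $k$ have absolute value less than $E$, and we conclude that
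$$|\alpha w_k+\beta z_k|<|z_k|.$$
Since $|\alpha|\leq|\beta|=1$, this forces $|w_k|=|z_k|$. The symmetric argument now applies, and it gives $|\alpha z_k+\beta w_k|<|z_k|$. But
$$(\alpha^2-\beta^2)z_k=\alpha(\alpha z_k+\beta w_k)-\beta(\alpha w_k+\beta z_k),$$
which contradicts $|\alpha^2-\beta^2|=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{nolight} and \ref{nobody} contradict the definition of $k$. So $E$ is bounded as stated, and then so are $|z_i|$ and $|w_i|$. The absolute value is nontrivial because $\mu_2>0$. Lemma \ref{bounded} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard the masses as indeterminates, and put $\mu_i=(4n^2)^i$. For a nonzero polynomial, define
$$\Big|\sum_\ell c_\ell\, m_1^{\ell_1}\cdots m_n^{\ell_n}\Big|=\max_{c_\ell\neq0}\exp\Big(-\sum_i\ell_i\mu_i\Big).$$
This defines a non-archimedean absolute value on $\C(m_1,\dots,m_n)$ that is trivial on $\C$. Extend it to the algebraic closure. The numbers $\beta$ and $\alpha^2-\beta^2$ are nonzero constants, so Proposition \ref{key} applies.

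Thus the projection of the variety \eqref{Z}--\eqref{U} onto the mass space $(\C^*)^n$ has a finite generic fiber. By the dimension of fibers theorem, there is a nonzero polynomial $f$ such that $X(m,s)$ is finite whenever $f(m)\neq0$. Let $B$ be the set of real zeros of $f$, and apply Proposition \ref{bezout}.
\end{proof}

Proposition \ref{key} also tells us how to write down masses for which finiteness holds. Let $v_p$ denote the $p$-adic order.

\begin{theorem}\label{explicit}
Let $s\neq1$ be a positive rational number, and let $p$ be an odd prime with $v_p(s)=v_p(s-1)=0$. Let the masses be positive rational numbers with $v_p(m_1)\geq0$ and $v_p(m_{i+1})>3n^2v_p(m_i)$ for $1\leq i<n$. Then the number of planar $S$-balanced configurations is finite.
\end{theorem}
\begin{proof}
Apply Proposition \ref{key} to an extension of the $p$-adic absolute value to $\overline{\mathbb Q}$. A variety that is finite over $\overline{\mathbb Q}$ is finite over $\C$.
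\end{proof}

For example, one can take $s=2$ and $m_i=3^{(4n^2)^i}q_i$, where the $q_i$ are any positive rational numbers with $v_3(q_i)=0$. These masses are dense in the positive mass space.

\section{Five Bodies with Arbitrary Positive Masses}\label{secfive}

Fix positive masses, with $2\leq n\leq5$. Suppose that $s\neq1$ and that $X(m,s)$ is infinite. We show that $\beta^2/\alpha^2$ belongs to a finite set that depends only on the masses. Each value of $\beta^2/\alpha^2$ comes from at most two values of $s$, so this proves Theorem \ref{five}. We may assume that $\beta^2/\alpha^2\notin\Lambda(m)$.

Take an irreducible curve in $X(m,s)$, and work on its smooth projective model. At each point, put $R=\max_i\max(|z_i|,|w_i|)$. The function $G=\prod_{i<j}z_{ij}w_{ij}$ is nonzero, and $|G|\leq1$ wherever $R\leq1$. Some $z_i$ or $w_i$ is nonconstant, so there are points with $R>1$. By the product formula, there is a point at which
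$$R>1\quad\text{and}\quad|G|\geq1.$$
We fix such a point. The numbers $\bar z_i,\bar w_i$ are defined as in the proof of Lemma \ref{average}. In this section we use logarithms to the base $R$:
$$|z_{ij}|=R^{a_{ij}},\qquad|w_{ij}|=R^{b_{ij}},\qquad d_{ij}=(1-a_{ij})+(1-b_{ij}).$$
We have $a_{ij},b_{ij}\leq1$, and the condition $|G|\geq1$ reads
\begin{equation}\label{budget}
\sum_{i<j}d_{ij}\leq n(n-1)\leq20.
\end{equation}
By \eqref{U}, we have $|u_{ij}|=R^{-(a_{ij}+b_{ij})/2}$. The terms of \eqref{Z} and \eqref{W} therefore have the sizes
\begin{equation}\label{forces}
|u_{ij}/z_{ij}|=R^{-(3a_{ij}+b_{ij})/2},\qquad|u_{ij}/w_{ij}|=R^{-(a_{ij}+3b_{ij})/2}.
\end{equation}

By Lemma \ref{average}, some pair has $|u_{ij}|\geq R^2$ and $\max(a_{ij},b_{ij})=1$. Relabeling, and exchanging $z$ and $w$ if necessary, we assume that
$$a_{12}=1,\qquad b_{12}\leq-5.$$
Let $C$ be the set of the indices $i$ with $|w_i-w_1|\leq R^{-5}$.

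\begin{lemma}\label{three}
The set $C$ has three elements, and $n=5$.
\end{lemma}
\begin{proof}
Every pair in $C$ has $d_{ij}\geq6$. By \eqref{budget}, $C$ has at most three elements, and if it has three then $n=5$.

Suppose that $C=\{1,2\}$. We have $|u_{12}/w_{12}|\geq R^7$, while the right side of \eqref{W} has size at most $R$. So there are $i,j\notin C$ with
$$a_{1i}+3b_{1i}\leq-14,\qquad a_{2j}+3b_{2j}\leq-14.$$
Note that $b_{1i}=b_{2i}>-5$ and $b_{1j}=b_{2j}>-5$. Hence $a_{1i}<1$ and $a_{2j}<1$. Since $a_{12}=1$, this implies $i\neq j$. Moreover,
$$d_{1i}+d_{2i}\geq3-(a_{1i}+3b_{1i})+b_{1i}>12,$$
and in the same way $d_{1j}+d_{2j}>12$. This contradicts \eqref{budget}.
\end{proof}

We now write $C=\{1,2,3\}$ and $M=m_1+m_2+m_3$. The seven pairs not contained in $C$ are called \emph{outer}.

\begin{lemma}\label{shape}
Every pair in $C$ has $(a_{ij},b_{ij})=(1,-5)$. After relabeling inside $C$ and inside $\{4,5\}$, we have $(a_{14},b_{14})=(-1,1)$, and the other outer pairs have $(a_{ij},b_{ij})=(1,1)$.
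\end{lemma}
\begin{proof}
By \eqref{budget}, the sum of $d_{ij}$ over the outer pairs is at most $2$. Let $\delta\leq2$ be the largest of these seven numbers, and put $\theta=\frac32\delta-2\geq-2$.

By \eqref{forces}, the terms of the outer pairs in \eqref{Z} and \eqref{W} have size at most $R^\theta$. As $\alpha^2\neq\beta^2$, the equations of the bodies $4$ and $5$ show that $z_4,w_4,z_5,w_5$ have size at most $R^\theta$. By \eqref{com}, so do $w_1,w_2,w_3$. Thus every outer pair has $d_{ij}\geq1-\theta$, and
$$2\geq\delta+6(1-\theta)=18-8\delta.$$
Therefore $\delta=2$. One outer pair has $d_{ij}=2$ and the other six have $d_{ij}=0$. By \eqref{budget}, each pair in $C$ has $d_{ij}=6$, which gives the first assertion.

Suppose that the outer pair with $d_{ij}=2$ is $45$. Adding the equations of the bodies $4$ and $5$, we get
$$m_4\bar z_4+m_5\bar z_5=m_4\bar w_4+m_5\bar w_5=0.$$
Then \eqref{com} gives $\bar w_1=0$, and $b_{14}=1$ gives $\bar w_4\neq0$. It follows that $b_{45}=1$ and $a_{45}=-1$, so $\bar z_4=\bar z_5=0$. By \eqref{forces}, equation \eqref{W} for the body $4$ reduces to $\beta\bar w_4=0$. This is impossible.

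So we may assume that $d_{14}=2$. Then $b_{14}=b_{24}=1$, and hence $a_{14}=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By Lemma \ref{shape}, we have $\bar z_4=\bar z_1$ and $\bar w_1=\bar w_2=\bar w_3\neq\bar w_4$. Both equations of the body $5$, equation \eqref{W} for the body $4$, and \eqref{com} give
\begin{gather}
\bar z_5=\bar w_5=0,\qquad\alpha\bar z_1+\beta\bar w_4=0,\qquad M\bar w_1+m_4\bar w_4=0,\label{lin1}\\
(m_1+m_4)\bar z_1+m_2\bar z_2+m_3\bar z_3=0.\label{lin2}
\end{gather}
In particular $\bar w_4\neq0$ and $\bar z_1\neq0$.

Put $\phi=u_{12}/w_{12}$, so that $|\phi|=R^7$. The equations \eqref{W} of the bodies $1$ and $2$ show that
\begin{equation}\label{phi}
|u_{ij}/w_{ij}-\phi|\leq R\qquad\text{for }ij=12,\,23,\,31.
\end{equation}
Since $w_{12}+w_{23}+w_{31}=0$, we get $|u_{12}+u_{23}+u_{31}|\leq R^{-4}$. The outer pairs have $|u_{ij}|\leq1$. So the terms of size $R^2$ in \eqref{virial} give
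$$\beta\sum_i m_i\bar z_i^{\,2}+\alpha\sum_i m_i\bar z_i\bar w_i=0.$$
By \eqref{lin1} and \eqref{lin2}, this becomes
\begin{equation}\label{last}
\beta^2\sum_i m_i\bar z_i^{\,2}=\alpha^2m_4\Big(1+\frac{m_4}{M}\Big)\bar z_1^{\,2}.
\end{equation}
The right side is nonzero. Hence the ratios $\bar z_1:\bar z_2:\bar z_3$ determine $\beta^2/\alpha^2$.

It remains to see that these ratios have finitely many possible values. Put $\bar z_{ij}=\bar z_i-\bar z_j$ and $A_{ij}=m_i^2m_j^2/\bar z_{ij}$. By \eqref{U} and \eqref{phi}, the leading coefficients of $w_{12}^3,w_{23}^3,w_{31}^3$ are proportional to $A_{12},A_{23},A_{31}$. Three numbers with sum zero satisfy $x^3+y^3+z^3=3xyz$. Therefore
$$(A_{12}+A_{23}+A_{31})^3=27A_{12}A_{23}A_{31}.$$
This is not an identity on the projective line $\bar z_{12}+\bar z_{23}+\bar z_{31}=0$. Indeed, at $\bar z_{12}=0$ the left side has a triple pole and the right side has a simple one. So there are finitely many possibilities for $\bar z_{12}:\bar z_{23}:\bar z_{31}$, depending only on the masses and their labeling. By \eqref{lin2}, each of them determines $\bar z_1:\bar z_2:\bar z_3$. The theorem follows from \eqref{last}.
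\end{proof}

For $n\leq4$, the proof ends at Lemma \ref{three}. In that case finiteness holds whenever $(1-s)^2/(1+s)^2\notin\Lambda(m)$.

\section{Application to the $n$-Vortex Problem}\label{vortex}

Consider $n\geq2$ point vortices with strengths $\gamma_i>0$, placed in a linear ambient flow. After rescaling time, they move according to
$$\dot x_i=J\Big(\sum_{j\neq i}\gamma_j\frac{x_i-x_j}{r_{ij}^2}-Sx_i\Big),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
where $S=\operatorname{diag}(1,s)$ and $s$ is now any real number. The ambient flow is the sum of a uniform rotation and a pure strain. The equilibria of this system are the \emph{$S$-balanced configurations of the $n$-vortex problem}.

For $s=1$ they are the usual relative equilibria. Their finiteness was studied by O'Neil \cite{ON}, by Hampton and Moeckel \cite{HM2} for four vortices, and by Yu and Zhu \cite{YZ} for five. Xue recently obtained finiteness for any number of vortices with generic strengths \cite{XU}. In the presence of strain, no genericity of the strengths is needed.

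\begin{theorem}\label{vort}
Let $n\geq2$, and let $\gamma_1,\dots,\gamma_n$ be any positive strengths. Suppose that $(1-s)^2\neq\tau(1+s)^2$ for every $\tau\in\Lambda(\gamma)$. Then the number of $S$-balanced configurations of the $n$-vortex problem is finite. The hypothesis holds for all but finitely many $s$, and for every $s<0$.
\end{theorem}
\begin{proof}
In complex coordinates, the equilibria satisfy \eqref{Z} and \eqref{W} with $m_i=\gamma_i$ and with the constants $u_{ij}=\gamma_i\gamma_j$. If the complex solution set were infinite, it would contain a curve. On the smooth projective model of that curve, some $z_i$ or $w_i$ would have a pole. At such a point $|u_{ij}|=1<R^2$ for every pair, so Lemma \ref{average} contradicts the hypothesis. The last assertion holds because $\Lambda(\gamma)$ is a finite subset of $[0,1]$.
\end{proof}

For example, take $n$ identical vortices and a prime $p>n$. The entries of the matrices $\Pi_{\mathcal P}$ are $p$-integral, so $(p-2)^2/p^2\notin\Lambda(\gamma)$. Hence the number of equilibria is finite for $s=p-1$.

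\end{document}
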